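\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace,tikz}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\mathbb{R}_{\ge 0}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\nop}{\mathsf{nop}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\rst}{\mathsf{reset}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\cc}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Level}[1]{\mathsf{\Sigma}_{#1}^{\mathsf{2EXP}}}
\newcommand{\PONE}{Player~1\xspace}
\newcommand{\PTWO}{Player~2\xspace}

\begin{document}
\title{Timed Games with One Parametric Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Parametric timed games model real-time control problems in which some delays and deadlines are still unknown. The task is to find values for these parameters under which the controller wins. If two clocks are compared with parameters, this is undecidable even without an opponent.

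We consider games in dense time with one such clock, any number of ordinary clocks, and unbounded integer parameters.

We show that the winning valuations of a parity game form an effectively semilinear set, whose emptiness and universality problems are \cc{EXPSPACE}-complete. If the parameters are quantified in $k+1$ alternating blocks, the problem is complete for the $k$th level of the doubly exponential hierarchy. In particular, asking for a value of $p$ that wins for all values of $q$ is \cc{2NEXP}-complete. We also settle questions about automata with one parametric clock that are listed as open in Andr\'e's survey: unavoidability admits exact synthesis, whereas language and trace preservation are undecidable.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Parametric timed automata \cite{AHV93} are timed automata \cite{AD94} whose clocks may be compared with unknown constants, called parameters. They describe a real-time system before its timeouts and deadlines have been fixed. Instead of checking one instance of the system, one asks for which parameter values it behaves correctly. We refer to \cite{A19} for a survey of the model and its applications.

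A system that reacts to an environment is modelled as a timed game \cite{MPS95}. Here the transitions are divided between \PONE (the controller) and \PTWO (the environment), and \PONE must enforce a winning condition whatever her opponent does. Without parameters, solving such games is \cc{EXP}-complete, already for reachability conditions and two clocks \cite{JT07}. With parameters, the basic problem is to decide whether some valuation admits a winning controller and, if possible, to compute all such valuations.

What can be decided depends on the number of \emph{parametric} clocks, those that are compared with a parameter. For automata with integer parameters, Alur, Henzinger, and Vardi \cite{AHV93} proved reachability undecidable with three parametric clocks and, in discrete time, decidable with one. The latter problem is \cc{NEXP}-complete, also in dense time \cite{BO17,BBLS15}. With two parametric clocks, discrete-time reachability is \cc{EXPSPACE}-complete for a single parameter \cite{GH21}, and Tan and Wang \cite{TW26} recently proved it undecidable for two parameters, in both discrete and dense time. Non-integer parameters lead to undecidability already with one parametric clock \cite{M00}. So if the numbers of parameters and of ordinary clocks are unrestricted, one parametric clock with integer parameters is the only case in which games can be decidable. This is the case we solve.

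\paragraph{Related Work.}
Jovanovi\'c, Lime, and Roux study parametric timed reachability games. They obtain decidability by bounding the parameters \cite{JLR13}, or by restricting how each parameter occurs in lower and upper bounds \cite{JLR19}. Dahlsen-Jensen et al.\ \cite{DFPP24,DPP26} develop symbolic semi-algorithms for the general model. We know of no earlier decidability result for unrestricted games with one parametric clock alongside ordinary clocks.

More is known without an opponent. In discrete time, Bruy\`ere and Raskin \cite{BR07} translate model checking for a fragment of parametric TCTL over one parametric clock into Presburger arithmetic. Synthesis for automata with one parametric clock is also studied in \cite{DCL18}. In dense time, Andr\'e \cite[Section~4.4]{A19} lists unavoidability, language preservation, trace preservation and synthesis as open, and suggests that the abstraction of \cite{BBLS15} may solve all of them. Bollig, Quaas, and Sangnier \cite{BQS19} treat one-counter automata with parametric tests by reading a valuation as a word, and Hilaire \cite{H22} studies parity games on pushdown automata with parameters. Encodings by words could also be used to decide the timer games of \cref{sec:parity}. For our complexity bounds we need a more explicit description of their winning valuations.

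For this we adapt the certificates that Austin, Bose, and Totzke \cite{ABT24} introduced for parity games on periodic temporal graphs, together with their backwards verification. Similar summaries of play segments go back to Walukiewicz \cite{W01}. In \cite{ABT24}, plays are cut into segments of one given length. We cut them at the resets of the parametric clock, so that segments may be infinite and their shape depends on the unknown parameters. Our lower bounds combine the game construction of Jan\v{c}ar, Osi\v{c}ka, and Sawa \cite{JOS23} for existential countdown games with an encoding of bit strings by residues modulo primes, as used by Haase \cite{H14} for Presburger arithmetic.

\paragraph{Contributions.}
We study parity games in dense time with one parametric clock and arbitrarily many other clocks and integer parameters. Our main result is that the set of winning valuations is semilinear and can be computed in exponential space. Deciding whether it is empty, or universal, is \cc{EXPSPACE}-complete.

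We then let the designer choose only some of the parameters and leave the others to the environment. This raises the complexity to \cc{2NEXP}, already for two clocks and two parameters. The reason is that a universal parameter can select one of doubly exponentially many primes, after which the game tests whether that prime divides the existential parameter. We determine the complexity for every fixed number of quantifier blocks.

Finally, we answer the questions from \cite{A19} mentioned above. Unavoidability and its synthesis problem reduce to our games. The two preservation problems, however, turn out to be undecidable.

\smallskip
\Cref{sec:prelim} fixes the model. \Cref{sec:reach} contains the construction behind our hardness results and \cref{sec:parity} the synthesis algorithm. We treat quantified parameters in \cref{sec:alt} and the questions about automata in \cref{sec:automata}.

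\section{Preliminaries}
\label{sec:prelim}

Let $P$ be a finite set of parameters and $X$ a finite set of clocks. A \emph{term} is an expression $a_0+\sum_{p\in P}a_p\,p$ with integer coefficients written in binary. A \emph{valuation} is a map $\nu:P\to\N$, extended to terms in the obvious way. A \emph{constraint} is a conjunction of comparisons $z\bowtie t$ between a clock and a term, where ${\bowtie}\in\{<,\le,=,\ge,>\}$. For $u\in\Rp^X$, we write $u+d$ for the result of adding $d$ to all clocks, and $u[R]$ for the result of setting the clocks in $R$ to $0$.

\begin{definition}[Parametric Timed Games]
A \emph{parametric timed game} $G$ has finite sets of locations $L=L_1\uplus L_2$ and transitions $\Delta=\Delta_1\uplus\Delta_2$, both divided between the players, an initial location $\ell_0$, and a constraint $\Inv(\ell)$ for every location. A transition $e=(\ell,g,R,c,\ell')$ consists of a source, a constraint called its guard, a set of clocks to reset, a colour $c\in\N$, and a destination.

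A valuation $\nu$ turns $G$ into a game $G[\nu]$ on \emph{states} $(\ell,u)\in L\times\Rp^X$. The transition $e$ is \emph{enabled} in $(\ell,u)$ if $u$ satisfies $\Inv(\ell)\land g$ and $u[R]$ satisfies $\Inv(\ell')$. A \emph{move} of Player~$i$ in $(\ell,u)$ is a pair $(d,e)\in\Rp\times\Delta_i$ such that $e$ is enabled in $(\ell,u+d)$ and $u+d'$ satisfies $\Inv(\ell)$ for all $d'\in[0,d]$. It leads to the state $(\ell',(u+d)[R])$.

A play starts in $\ell_0$ with all clocks at $0$. In every round, the owner of the current location proposes one of their moves $(d,e)$, and loses if there is none. The opponent either accepts it or overrides it with a move $(d',e')$ of their own, where $d'\le d$. \PONE wins an infinite play if the largest colour that occurs infinitely often among the executed transitions is even.
\end{definition}

Strategies may depend on the whole history, including the pending proposal. We write $\Win(G)\subseteq\N^P$ for the set of valuations $\nu$ such that \PONE has a winning strategy in $G[\nu]$.

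The definition includes turn-based games, where every transition belongs to the owner of its source. It also includes \emph{control games}, where $L_2=\emptyset$ and the environment can only interrupt the controller. A \emph{reachability game} is a control game with a target location whose only outgoing transition is an unguarded \PONE loop of colour $2$, and in which all other transitions have colour $1$.

A clock is \emph{parametric} if it is compared with a non-constant term. From now on, a \emph{1-PTG} is a parametric timed game with a distinguished clock $x$ such that no other clock is parametric.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick]
\node[draw,circle,minimum size=8mm] (l) at (0,0) {$\ell_0$};
\node[draw,circle,double,minimum size=8mm] (t) at (4.5,0) {};
\draw[->] (l) edge[loop above] node {$y=4,\ y:=0$} (l);
\draw[->] (l) edge[loop below] node {$y=6,\ y:=0$} (l);
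\draw[->] (l) edge[loop left,dashed] node {$y=2\land x\le q,\ y:=0$} (l);
\draw[->] (l) edge node[above] {$y=0\land x=p$} (t);
\end{tikzpicture}
\caption{The reachability game of \cref{ex:jobs}. The dashed transition belongs to \PTWO and the target is drawn with a double line.}
\label{fig:jobs}
\end{figure}

\begin{example}
\label{ex:jobs}
In \cref{fig:jobs}, \PONE runs jobs of length $4$ or $6$ and has to be between jobs at time exactly $p$. Until time $q$, \PTWO may abort a job after $2$ time units. Jobs always end at even times, so suppose that $p>0$ is even. If $p-2\le q$, then \PTWO aborts every job until time $p-2$ and lets the next one overshoot. Otherwise \PONE can keep the remaining time in $\{0,4,6,8,\ldots\}$. Hence she wins if, and only if, $p=0$, or $p$ is even and $p\ge q+3$.
\end{example}

\begin{remark}
\label{rem:zeno}
To stop the players from winning by blocking time, one can use the convention of de Alfaro et al.\ \cite{AFHMS03}: an infinite play of finite duration is won by \PONE exactly if it contains only finitely many of her transitions. As in their work, this reduces to our definition. Add a clock $z$, and store in the location the largest colour $m$ seen since $z$ was last reset. Split every transition of colour $c$ into two. One requires $z\ge1$, resets $z$ and $m$, and has colour $\max(m,c)+2$. The other requires $z<1$ and has colour $1$ if it belongs to \PONE, and $0$ otherwise. Time diverges exactly if $z$ is reset infinitely often, so the new colours express the convention. Our upper bounds therefore carry over. So do the lower bounds, because in the games we construct for them every infinite play reaches the target, where \PONE can let time diverge.
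\end{remark}

We also use ordinary parity games on countable graphs, with finitely many colours on the edges, in which a player who cannot move loses. A strategy is \emph{positional} if it depends on the current vertex only. We rely on the following two results.

\begin{proposition}[\cite{EJ91,Z98}]
\label{prop:det}
From every vertex of such a parity game, one of the players has a positional winning strategy.
\end{proposition}

In particular, finite parity games can be solved in polynomial space.

\begin{proposition}[\cite{P81,K87}]
\label{prop:ilp}
If a system of linear inequalities with $d$ variables and bit size $s$ has an integer solution, then it has one of bit size polynomial in $s$. The existence of an integer solution can be decided in time $d^{O(d)}s^{O(1)}$.
\end{proposition}

Given a 1-PTG $G$, the \emph{emptiness} and \emph{universality} problems ask whether $\Win(G)=\emptyset$ and whether $\Win(G)=\N^P$, respectively. The \emph{synthesis} problem asks for a description of $\Win(G)$.

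\section{Reachability Games}
\label{sec:reach}

We first show that a reachability game can evaluate a computation on an exponentially long tape, where the parameters determine how long each phase of the computation lasts.

\begin{definition}[Sweep Programs]
A \emph{sweep program} has an alphabet $\Sigma$ that contains a blank $\Box$ and a marker $\#$, a finite set $Q$ of states with initial state $h_0$ and accepting states $Q_+$, a width $S\ge2$ given in binary, and a list of \emph{phases} $(\delta_1,t_1),\ldots,(\delta_r,t_r)$. Each $t_i$ is a parameter or the constant $1$, and $\delta_i:Q\times\Sigma\times\Sigma\to Q\times\Sigma$. We require that $\delta_i(h,a,b)$ has second component $\#$ exactly if $a=\#$, and that $\delta_i(h,\#,b)$ does not depend on $b$.

The program starts in state $h_0$ with tape $\Box^{S-1}\#$. A \emph{$\delta$-sweep} visits the $S$ cells from left to right. In state $h$, on a cell that holds $a$ and whose right neighbour holds $b$, the new state and cell content are given by $\delta(h,a,b)$. The state is kept from one sweep to the next. Under a valuation $\nu$, the program performs $\nu(t_i)$ many $\delta_i$-sweeps for $i=1,\ldots,r$ in turn. It \emph{accepts} $\nu$ if it ends in $Q_+$.
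\end{definition}

A sweep can increment a binary number whose least significant digit is on the left. It can also perform one step of a deterministic one-tape Turing machine whose control state is written in the scanned cell. For this it remembers the old content of the previous cell in its state.

\begin{lemma}
\label{lem:sweep}
Given a Boolean combination of sweep programs, one can construct in polynomial time a reachability 1-PTG $G$ with two clocks such that $\Win(G)$ is the set of valuations that satisfy the combination.
\end{lemma}
\begin{proof}
Consider one program and let $\Gamma=Q\times\Sigma$. Define terms $T_i=S\cdot(t_i+\cdots+t_r)$ and $T_{r+1}=0$, and functions $f_i:\Gamma^3\to\Gamma$ by $f_i((h,\cdot),(\cdot,a),(\cdot,b))=\delta_i(h,a,b)$. For a fixed valuation, define $w:\N\to\Gamma$ by
\begin{equation}
\label{eq:rec}
w(j)=\begin{cases}
(h_0,\Box)&\text{if } j>T_1,\\
(h_0,\#)&\text{if } j=T_1,\\
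f_i\bigl(w(j+1),w(j+S),w(j+S-1)\bigr)&\text{if } T_{i+1}\le j<T_i.
\end{cases}
\end{equation}
By induction on $m\in\{1,\ldots,T_1\}$, the pair $w(T_1-m)$ consists of the state reached and the letter written at the $m$th visit to a cell. Indeed, that visit uses the state from one visit earlier and the letters from $S$ and $S-1$ visits earlier, and the first two cases of \eqref{eq:rec} supply the initial state and tape. The program therefore accepts if, and only if, $w(0)\in Q_+\times\{\#\}$.

As in \cite{JOS23}, we let \PONE make claims about $w$ that \PTWO can challenge. The game has clocks $x$ and $y$, no invariants, and locations $[\gamma]$ and $[\gamma_1,\gamma_2,\gamma_3]$ for all elements of $\Gamma$ and $\Gamma^3$. The clock $x$ is never reset.
\begin{itemize}
\item \PONE can go to the target from $[(h_0,\Box)]$ if $y=0\land x>T_1$, and from $[(h_0,\#)]$ if $y=0\land x=T_1$.
\item Whenever $f_i(\gamma_1,\gamma_2,\gamma_3)=\gamma$, she can go from $[\gamma]$ to $[\gamma_1,\gamma_2,\gamma_3]$ if $y=0\land T_{i+1}\le x<T_i$.
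\item From $[\gamma_1,\gamma_2,\gamma_3]$ she can go to $[\gamma_2]$ if $y=S$. \PTWO can go to $[\gamma_1]$ if $y=1$, and to $[\gamma_3]$ if $y=S-1$. These three transitions reset $y$.
\end{itemize}
We claim that \PONE wins from $[\gamma]$ with $x=j$ and $y=0$ exactly if $\gamma=w(j)$. For $j\ge T_1$ this follows from the first item. For $T_{i+1}\le j<T_i$ she must name a triple that $f_i$ maps to $\gamma$. Then \PTWO decides whether play continues from $[\gamma_1]$, $[\gamma_2]$ or $[\gamma_3]$, with $x$ equal to $j+1$, $j+S$ or $j+S-1$, respectively. By downward induction on $j$, she wins exactly if the triple is $(w(j+1),w(j+S),w(j+S-1))$. This triple is available exactly if $\gamma=w(j)$.

For a Boolean combination, push all negations down to the programs and take disjoint copies of the above games with a common target. Add a location for each subformula, start in that of the whole formula, and guard all new transitions by $y=0$. At a disjunction, \PONE has a transition to either operand. At a conjunction, she has a transition to the first operand and \PTWO has one to the second. At a program, she may go to any $[\gamma]$ with $\gamma\in Q_+\times\{\#\}$, and at a negated program to any other $[\gamma]$.
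\qed
\end{proof}

The full strength of \cref{lem:sweep} is needed in \cref{sec:alt}. A single phase already gives the next bound, which is in essence the hardness of existential countdown games \cite[Theorem~1]{JOS23}.

\begin{lemma}
\label{lem:hard}
Emptiness and universality are \cc{EXPSPACE}-hard for reachability 1-PTGs with two clocks and one parameter $p$, even if $p$ is the only non-constant term.
\end{lemma}
\begin{proof}
It is \cc{EXPSPACE}-hard to decide whether a deterministic Turing machine that stays within $S-1$ cells accepts the empty input, where $S$ is given in binary. Take a program with one phase $(\delta,p)$. Its first sweep writes the initial configuration, every later sweep simulates one step, and its state records whether the machine has accepted. The program accepts some valuation if, and only if, the machine accepts.

Apply \cref{lem:sweep} and replace the term $T_1=S\cdot p$ by $p$. The recurrence \eqref{eq:rec} and the analysis of the game remain valid, and $w(0)$ now carries the letter $\#$ exactly if $S$ divides $p$. So \PONE wins exactly if $S$ divides $p$ and the program accepts $p/S$. This proves the claim for emptiness. The negated program gives the complementary winning set and hence the claim for universality.
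\qed
\end{proof}

\section{Parity Games}
\label{sec:parity}

We now compute $\Win(G)$ for an arbitrary 1-PTG. The first step moves everything except the integer part of $x$ into a finite graph that does not depend on the valuation.

\begin{definition}[Timer Games]
A \emph{timer game} $H$ has a finite set of vertices $V=V_1\uplus V_2$, an initial vertex $v_0$, and a finite set $E$ of edges $(v,\varphi,\mathit{op},c,v')$. Here the guard $\varphi$ is a Boolean combination of atoms $n\ge t$ and $0\ge t$ for terms $t$, the operation $\mathit{op}$ is one of $\nop$, $\inc$ and $\rst$, and $c$ is a colour.

For a valuation $\nu$, the parity game $H[\nu]$ is played on $V\times\N$, starting in $(v_0,0)$. The edge above is enabled in $(v,n)$ if $\varphi$ holds. Depending on its operation, it leads to $(v',n)$, $(v',n+1)$ or $(v',0)$.
\end{definition}

We call $n$ the \emph{timer} and define $\Win(H)$ as before. We write $T$ for the set of terms and $C$ for the set of colours of $H$, and assume that both contain $0$.

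\begin{lemma}
\label{lem:regions}
From a 1-PTG $G$ one can compute in exponential time a timer game $H$ with $|T|=O(|G|)$ such that, for every $\nu$, the player who wins $H[\nu]$ also wins $G[\nu]$.
\end{lemma}
\begin{proof}
We use the regions of \cite{AD94}, without a maximal constant for $x$. Let $M\ge0$ bound the constants that other clocks are compared with. Given $u\in\Rp^X$, call a clock \emph{active} if it is $x$ or its value is at most $M$. The \emph{shape} of $u$ records which clocks are active, the integer parts of the active clocks other than $x$, and the order among $0$ and the fractional parts of all active clocks. There are at most $(M+2)^{|X|}(|X|+1)^{|X|}$ shapes. The \emph{region} of $u$ is the pair $(s,n)$ of its shape and $n=\lfloor u(x)\rfloor$. Regions have the following properties.
\begin{enumerate}
\item Terms take integer values. So for a fixed shape, a comparison $x\bowtie t$ is equivalent to a Boolean combination of $n\ge t$ and $n\ge t+1$. The shape alone decides all comparisons of other clocks.
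\item The shape of $u[R]$ depends only on $s$ and $R$, and we denote it by $s[R]$.
\item As $d$ grows, $u+d$ passes through an infinite sequence of regions. The one after $(s,n)$ has a shape $s^+$ that depends only on $s$. It is $(s^+,n+1)$ if $x$ is an integer in $s^+$, and $(s^+,n)$ otherwise.
\end{enumerate}

For $\ell\in L_i$ and a shape $s$, the game $H$ has a vertex $(\ell,s)$ of Player~$i$, and vertices $(\ell,s,\alpha)$ of the opponent for all $\alpha\in\Delta_i\cup\{\wait\}$. The initial vertex consists of $\ell_0$ and the shape of the zero vector. There are three kinds of edges.
\begin{itemize}
\item From $(\ell,s)$, Player~$i$ may go to $(\ell,s,e)$ if $e$ is enabled at $\ell$ in the region $(s,n)$. Player~$i$ may go to $(\ell,s,\wait)$ if both $(s,n)$ and the next region satisfy $\Inv(\ell)$. These edges have operation $\nop$ and colour $0$.
\item From $(\ell,s,\wait)$, the opponent may go to $(\ell,s^+)$. The operation is $\inc$ or $\nop$ according to property~3, and the colour is $i$.
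\item From $(\ell,s,\alpha)$, the opponent may \emph{fire} a transition $e=(\ell,g,R,c,\ell')$ that is enabled in $(s,n)$, provided that $e=\alpha$ or $e\in\Delta_{3-i}$. This edge leads to $(\ell',s[R])$ and has colour $c+2$. Its operation is $\rst$ if $x\in R$, and $\nop$ otherwise.
\end{itemize}
By properties 1--3, the conditions can be written as guards over the terms $t-1$, $t$ and $t+1$, for $t$ occurring in $G$. An infinite play that eventually stops firing transitions is lost by the player who keeps waiting. A play that fires infinitely many is decided by their colours, because all other colours are at most $2$.

Let $\sigma$ be a winning strategy of Player~$j$ in $H[\nu]$. In $G[\nu]$, Player~$j$ maintains a $\sigma$-consistent play of $H[\nu]$ that has fired the transitions executed so far and ends in the current location and region. Suppose the current state is $(\ell,u)$, and let $r_0,r_1,\ldots$ be the regions that $u+d$ passes through.

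If $\ell\in L_j$, follow $\sigma$ against an opponent who lets time pass. As $\sigma$ is winning, it neither gets stuck nor waits forever, so it selects a transition $e$ in some region $r_m$. Player~$j$ proposes $(d,e)$ for some $d$ with $u+d\in r_m$. The move that is then executed is either this one or a move of the opponent in some $r_{m'}$ with $m'\le m$. In both cases the opponent could have fired that transition in that region against $\sigma$, and we extend the play accordingly.

If $\ell\notin L_j$ and the opponent has no move, then Player~$j$ wins. Otherwise the opponent proposes some $(d,e)$ with $u+d\in r_m$. Follow $\sigma$ against an opponent who waits in $r_0,\ldots,r_{m-1}$ and selects $e$ in $r_m$, until $\sigma$ fires a transition. If it fires $e$, accept the proposal. If it fires some $e'\in\Delta_j$ in $r_{m'}$, override with $(d',e')$, where $u+d'\in r_{m'}$ and $d'\le d$. For $m'=m$ one can take $d'=d$.

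Thus Player~$j$ is never stuck, and every infinite play has the same winner as the $\sigma$-consistent play that accompanies it.
\qed
\end{proof}

In particular, $G[\nu]$ is determined. So the \emph{dual} of $G$, in which the players are exchanged and all colours are increased by one, has the winning set $\N^P\setminus\Win(G)$.

Between two resets the timer never decreases, which suggests computing winning regions backwards along the timer. Resets make this circular, and we break the circle with a variant of the certificates of \cite{ABT24}. An \emph{episode} from $v$ is a play that starts in $(v,0)$ and is stopped after its first $\rst$ edge, if there is one. If that edge leads to $(v',0)$ and $c$ is the largest colour in the episode, then its \emph{summary} is $(v,c,v')$.

\begin{definition}[Certificates]
A \emph{certificate} is a multigraph $(V',B)$ with $v_0\in V'\subseteq V$ and $B\subseteq V'\times C\times V'$ in which the largest colour of every cycle is even. It is \emph{valid} for $\nu$ if for every $v\in V'$, \PONE has a strategy in $H[\nu]$ under which every episode from $v$ either has its summary in $B$, or contains no reset and is won by her.
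\end{definition}

\begin{lemma}
\label{lem:cert}
\PONE wins $H[\nu]$ if, and only if, some certificate is valid for $\nu$.
\end{lemma}
\begin{proof}
Suppose that $(V',B)$ is valid. At the start and after every reset, \PONE switches to the strategy for the current vertex, which lies in $V'$. If a resulting play has finitely many resets, she wins its last episode and hence the play. Otherwise the summaries of its episodes form an infinite walk in $B$, and the play and the walk have the same largest colour occurring infinitely often. Some closed segment of the walk has that colour as its maximum. This segment decomposes into cycles, so the colour is even.

Conversely, by \cref{prop:det} let $\sigma$ be a positional strategy with which she wins from $(v_0,0)$. Let $V'$ contain all $v$ such that $\sigma$ wins from $(v,0)$, and let $B$ contain the summaries of all $\sigma$-consistent episodes from vertices in $V'$. As $\sigma$ also wins from every position that such an episode reaches, we have $B\subseteq V'\times C\times V'$. Given a cycle in $B$, we can repeat the corresponding episodes forever. The resulting play is consistent with $\sigma$ because $\sigma$ is positional, so the largest colour of the cycle is even. Hence $(V',B)$ is a certificate, and $\sigma$ witnesses its validity.
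\qed
\end{proof}

The set of certificates is finite and does not depend on $\nu$. It remains to find the valuations for which a given certificate $(V',B)$ is valid.

To this end, let $H_B$ be the timer game on $U=V\times C\times V$ that also remembers where the episode started and the largest colour seen since. The vertex $(o,c,v)$ belongs to the owner of $v$. Every edge of $H$ from $v$ to $v'$ with colour $c'$ gives an edge from $(o,c,v)$ to $(o,\max(c,c'),v')$ with the same guard, operation and colour. However, a $\rst$ edge now ends the play, and \PONE wins exactly if its destination lies in $B$. For a fixed valuation $\nu$, let $W_n\subseteq U$ be the set of vertices from which she wins $H_B[\nu]$ when the timer is $n$. By construction,
\begin{equation}
\label{eq:valid}
(V',B)\text{ is valid for }\nu\iff (v,0,v)\in W_0\text{ for all }v\in V'.
\end{equation}

For $a\subseteq E$, consider the finite game on $U$ that has no timer and no guards, and keeps only those edges of $H_B$ that stem from $a$. Its $\rst$ edges end the play as above. Let $Z_a$ be the winning region of \PONE in this game. For $Y\subseteq U$, let $F_a(Y)$ be her winning region in the variant where an $\inc$ edge also ends the play, and is winning for her exactly if its destination lies in $Y$.

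\begin{lemma}
\label{lem:step}
Let $a$ be the set of edges whose guards hold under $\nu$ for the timer value $n$. Then $W_n=F_a(W_{n+1})$. If this set is the same for all larger timer values, then $W_n=Z_a$.
\end{lemma}
\begin{proof}
Until the first $\inc$ edge, a play of $H_B[\nu]$ that starts with timer $n$ is a play of the game defining $F_a(W_{n+1})$. Let the winner of that game follow a winning strategy for it. If no $\inc$ edge is taken, this wins the play. Otherwise the play reaches a position with timer $n+1$ from which the same player can win, by the definition of $W_{n+1}$ and \cref{prop:det}. This proves the first claim. Under the additional assumption the timer has no influence on the rest of the play, which proves the second.
\qed
\end{proof}

The enabled edges change only when the timer reaches the value of a term. Let $\preceq$ be a total preorder on $T$, and choose representatives $0=t_0\prec t_1\prec\cdots\prec t_r$ of the class of $0$ and of all classes above it. Let $a_j\subseteq E$ contain the edges whose guards are true when $n\ge t$ is read as $t\preceq t_j$ and $0\ge t$ is read as $t\preceq 0$. Say that $\nu$ \emph{induces} $\preceq$ if $t\preceq t'$ is equivalent to $\nu(t)\le\nu(t')$. In that case, $a_j$ is the set of edges whose guards hold for $\nu(t_j)\le n<\nu(t_{j+1})$, and $a_r$ is that set for all $n\ge\nu(t_r)$. So \cref{lem:step} gives
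\begin{equation}
\label{eq:back}
W_{\nu(t_r)}=Z_{a_r}\qquad\text{and}\qquad
W_{\nu(t_j)}=F_{a_j}^{\,\nu(t_{j+1})-\nu(t_j)}\bigl(W_{\nu(t_{j+1})}\bigr)\quad\text{for }j<r.
\end{equation}
Once the preorder is fixed, the valuation appears only in the exponents. Moreover, each $F_a$ acts on a set with $K=2^{|U|}$ elements, so its orbits repeat after at most $K$ steps.

\begin{definition}[Cells]
A \emph{cell} is given by a total preorder $\preceq$ on $T$ and numbers $\alpha_j,\beta_j\in\{0,\ldots,K\}$ for $j<r$. It contains the valuations $\nu$ that induce $\preceq$ and satisfy
\[
\nu(t_{j+1})-\nu(t_j)\in\alpha_j+\beta_j\N\qquad\text{for all }j<r.
\]
The cell is \emph{good} if there are a certificate $(V',B)$ and sets $Y_0,\ldots,Y_r\subseteq U$ such that, with $Z$ and $F$ defined from $B$,
\begin{enumerate}
\item $Y_r=Z_{a_r}$,
\item $F_{a_j}^{\alpha_j}(Y_{j+1})=Y_j$ and $F_{a_j}^{\beta_j}(Y_j)=Y_j$ for all $j<r$, and
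\item $(v,0,v)\in Y_0$ for all $v\in V'$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:cells}
$\Win(H)$ is the union of the good cells. These can be listed using space polynomial in $|H|$.
\end{lemma}
\begin{proof}
Let $\nu$ lie in a good cell. Conditions 1 and 2 together with \eqref{eq:back} give $W_{\nu(t_j)}=Y_j$ for $j=r,\ldots,0$. In particular $W_0=Y_0$. By condition~3 and \eqref{eq:valid} the certificate is valid, and so $\nu\in\Win(H)$ by \cref{lem:cert}.

Conversely, let $\nu\in\Win(H)$. Take a certificate that is valid for $\nu$, the preorder that $\nu$ induces, and $Y_j=W_{\nu(t_j)}$. Then conditions 1 and 3 hold. Fix $j<r$ and write $g=\nu(t_{j+1})-\nu(t_j)$ and $F=F_{a_j}$. If $g\le K$, choose $\alpha_j=g$ and $\beta_j=0$. Otherwise, pick $0\le\mu<\mu'\le K$ with $F^{\mu}(Y_{j+1})=F^{\mu'}(Y_{j+1})$. Let $\beta_j=\mu'-\mu$, and let $\alpha_j$ be the number in $[\mu,\mu')$ that is congruent to $g$ modulo $\beta_j$. In both cases $g\in\alpha_j+\beta_j\N$, and condition~2 follows from $Y_j=F^g(Y_{j+1})$.

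Cells, certificates and sequences $Y_0,\ldots,Y_r$ all have polynomially many bits and can be enumerated. Computing $Z_a$ or applying $F_a$ means solving a finite parity game of polynomial size. To check condition~2 we store only the current set and a binary counter up to $K$.
\qed
\end{proof}

We can now state our main result.

\begin{theorem}
\label{thm:main}
For every 1-PTG $G$ the set $\Win(G)$ is semilinear, and an existential Presburger formula for it can be computed using exponential work space. Emptiness and universality are \cc{EXPSPACE}-complete.
\end{theorem}
\begin{proof}
By \cref{lem:regions,lem:cells}, $\Win(G)$ is the union of the good cells of a timer game of exponential size, and these can be listed in exponential space. With one additional variable $m_j\ge0$ for each equation $t_{j+1}-t_j=\alpha_j+\beta_jm_j$, a cell is described by a system of linear inequalities of exponential bit size. The formula is the disjunction of these systems, with the $m_j$ quantified existentially.

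By \cref{prop:ilp}, each system can be tested for an integer solution in exponential space. This decides emptiness, and universality is emptiness for the dual game. The lower bounds are \cref{lem:hard}.
\qed
\end{proof}

\begin{remark}
The proof shows that a non-empty set $\Win(G)$ contains a valuation of at most doubly exponential magnitude. Such values can be necessary, as a sweep program that accepts once its binary counter overflows shows.

If the number of clocks is fixed and the constants compared with non-parametric clocks are written in unary, then $H$ has polynomial size. From two clocks onwards, emptiness and universality are then \cc{PSPACE}-complete, where hardness follows by taking $S$ in unary in \cref{lem:hard}.
\end{remark}

\section{Quantified Parameters}
\label{sec:alt}

Some parameters, such as timeouts, are chosen by the designer, while others describe the environment. One then asks for values of the former such that a controller exists for all values of the latter. More generally, the \emph{$k$-block problem} takes a 1-PTG $G$ and a partition $P=P_1\uplus\cdots\uplus P_k$, and asks whether
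\[
\exists\nu_1\in\N^{P_1}\ \forall\nu_2\in\N^{P_2}\ \exists\nu_3\in\N^{P_3}\cdots\quad(\nu_1,\ldots,\nu_k)\in\Win(G).
\]
For $k=1$ this is \cc{EXPSPACE}-complete by \cref{thm:main}. Let $\Level{k}$ be the class of languages accepted in time $2^{2^{\mathrm{poly}(n)}}$ by alternating Turing machines that start in an existential state and alternate at most $k-1$ times. Thus $\Level{1}=\cc{2NEXP}$.

\begin{lemma}
\label{lem:althard}
For every $k\ge1$, the $(k+1)$-block problem is $\Level{k}$-hard, even for reachability games with two clocks and one parameter per block.
\end{lemma}
\begin{proof}
Consider formulae $\Phi=\exists X_1\forall X_2\cdots\psi$ with $k$ blocks of Boolean variables, where $\psi=\theta$ for even $k$ and $\psi=\lnot\theta$ for odd $k$, and $\theta$ is a disjunction of conjunctions of three literals each. Deciding their truth is complete for the $k$th level $\mathsf{\Sigma}_k^{\mathsf{P}}$ of the polynomial hierarchy under logspace reductions \cite{S76,Wr76}. By padding, every language in $\Level{k}$ reduces to this problem by a transducer that uses exponential work space. Fix an input of length $N$ and let $\Phi$ be its image. We have $|\Phi|<2^{\lambda}$ for some $\lambda=2^{\mathrm{poly}(N)}$. Number the conjunctions and the variables of $\Phi$ consecutively, and let $\pi_v$ denote the $v$th prime.

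We use parameters $p_1,\ldots,p_k,q$, quantified in this order. A value of $p_j$ encodes the assignment to $X_j$ that makes the $v$th variable true exactly if $\pi_v$ divides $p_j$. Every assignment to $X_j$ is encoded by a suitable product of primes. The parameter $q$ will select a conjunction and also provide the time needed to compute it.

For $i\in\{1,2,3\}$, $j\le k$ and $b\in\{0,1\}$, let $M_{ijb}$ be the following deterministic Turing machine, which works on a binary tape with marked ends. It reads a number $a$ from the first $\lambda$ cells. It checks that $\theta$ has an $a$th conjunction, and that the $i$th literal of this conjunction requires a variable of $X_j$, say the $v$th variable of $\Phi$, to have the value $b$. If so, it replaces the content of the tape by $\pi_v$, padded with zeros, and accepts. Otherwise it rejects. The machine recomputes symbols of $\Phi$ when it needs them, and finds the $O(\lambda)$-bit number $\pi_v$ by trial division. So $S-1\ge\lambda$ cells suffice for some $S=2^{\mathrm{poly}(N)}$, and the machine can be constructed in polynomial time.

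Let $\Pi_{ijb}$ be the sweep program of width $S$ with the following phases.
\begin{enumerate}
\item In each of $q$ sweeps, increment the number on the tape modulo $2^{S-1}$, reading blanks as zeros.
\item In one sweep, turn the tape into an initial configuration of $M_{ijb}$.
\item In each of $q$ sweeps, simulate a step of $M_{ijb}$, unless it has halted.
\item In one sweep, record in the state whether $M_{ijb}$ has accepted, create a second track for a binary counter, and set a flag in the state to $1$.
\item In each of $p_j$ sweeps, set the counter to $1$ if the flag is $1$, and increment it otherwise. Compare the new counter with the first track along the way. At the marker, set the flag to $1$ if they are equal and to $0$ if not.
\end{enumerate}
The program accepts if $M_{ijb}$ has accepted and the flag finally equals $b$. If the first track holds $\pi_v$, then the flag is $1$ at the end exactly if $\pi_v$ divides $p_j$. Hence $\Pi_{ijb}$ accepts if, and only if, $M_{ijb}$ accepts $a=q\bmod2^{\lambda}$ within $q$ steps and the $i$th literal of the $a$th conjunction is true under the encoded assignment.

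Let $\Pi=\bigwedge_{i}\bigvee_{j,b}\Pi_{ijb}$. If $\Pi$ holds, then the conjunction with number $q\bmod 2^\lambda$ is true. Conversely, if the $a$th conjunction is true, then $\Pi$ holds for all sufficiently large $q\equiv a\pmod{2^{S-1}}$. So $\theta$ is equivalent to $\exists q\,\Pi$, and $\lnot\theta$ is equivalent to $\forall q\,\lnot\Pi$. The quantifier of $q$ is existential for even $k$ and universal for odd $k$. It therefore suffices to apply \cref{lem:sweep} to $\Pi$ or $\lnot\Pi$, respectively.
\qed
\end{proof}

For the upper bound we show that numbers with doubly exponentially many bits suffice. Given $A,D\ge1$, call a subset of $\N^i$ \emph{$(A,D)$-simple} if it is defined by a Boolean combination of congruences $p_j\equiv c\pmod D$ and inequalities $\sum_j a_jp_j\ge b$ with integers $|a_j|\le A$ and $|b|\le D$. The next lemma is Cooper's quantifier elimination \cite{C72}, with the two bounds tracked separately.

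\begin{lemma}
\label{lem:cooper}
Let $Z\subseteq\N^{i+1}$ be $(A,D)$-simple and let $Z'=\{\bar p\mid\exists z.\,(\bar p,z)\in Z\}$. Then $Z'$ is $(2A^2,\,3A^2\cdot A!\cdot D)$-simple, and every $\bar p\in Z'$ has a witness $z\le A(p_1+\cdots+p_i)+2D$.
\end{lemma}
\begin{proof}
Up to negation, every inequality that mentions $z$ has the form $cz\ge f(\bar p)$ with $1\le c\le A$. Here $f$ is affine, with coefficients of absolute value at most $A$ and a constant of absolute value at most $D+1$. Add $z\ge0$ to these inequalities.

Let $z$ be the least witness for $\bar p$. The congruences do not distinguish $z$ from $z-D$, so one of the inequalities holds for $z$ and fails for $z-D$. For this inequality, $cz=f(\bar p)+e$ with $0\le e<cD$. This gives the bound on $z$.

It also shows that $Z'$ is the union, over all such $c$, $f$ and $e$, of the sets of $\bar p$ for which $f(\bar p)+e$ is a non-negative multiple of $c$ and $(\bar p,(f(\bar p)+e)/c)\in Z$. Substituting into an inequality of $Z$ and multiplying by $c$ yields coefficients of absolute value at most $2A^2$, and a constant of absolute value at most $AD+A(D+AD)\le3A^2D$. The inequality $f(\bar p)+e\ge0$ obeys the same bounds. All other conditions depend only on the residues of $\bar p$ modulo $cD$, which divides $A!\cdot D$.
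\qed
\end{proof}

\begin{theorem}
\label{thm:alt}
For every $k\ge1$, the $(k+1)$-block problem for 1-PTGs is $\Level{k}$-complete. In particular, deciding $\exists p\,\forall q.\,(p,q)\in\Win(G)$ is \cc{2NEXP}-complete.
\end{theorem}
\begin{proof}
Hardness is \cref{lem:althard}. For membership, let $N=|G|$ and list the parameters as $p_1,p_2,\ldots$ in the order of quantification. All coefficients in a difference of two terms from $T$ are bounded in absolute value by $A_0=2^{N+2}$. A cell is defined by comparisons of such differences with numbers up to $K$, and by congruences with moduli up to $K$. So $\Win(G)$ is $(A_0,D_0)$-simple for $D_0=(K+A_0+1)!$. As $K$ is doubly exponential in $N$, so is $\log D_0$.

Simple sets are closed under complement, so \cref{lem:cooper} eliminates universal quantifiers as well as existential ones. Eliminate all of them, starting with the innermost, and let $A$ and $D$ be the largest bounds that occur. There are at most $N$ steps, and therefore
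\[
A\le(2A_0)^{2^N}\qquad\text{and}\qquad\log D\le\log D_0+O(N\cdot A\log A).
\]
Both quantities are at most doubly exponential. By \cref{lem:cooper}, restricting any quantifier to $p_i\le A(p_1+\cdots+p_{i-1})+2D$ does not change the set that it defines. Values within these bounds have at most doubly exponentially many bits.

An alternating machine chooses such values for the first $k$ blocks, and then decides the last block deterministically. If that block is existential, the machine lists the good cells of $G$, substitutes the chosen values into their systems of inequalities, and checks whether one of them has an integer solution. There are at most doubly exponentially many systems. Each has doubly exponential bit size but only $|P|+|T|=O(N)$ variables. By \cref{prop:ilp}, the check takes doubly exponential time. If the last block is universal, the machine does the same for the dual game and negates the answer.
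\qed
\end{proof}

\section{Unavoidability and Preservation}
\label{sec:automata}

We turn to the questions from \cite[Section~4.4]{A19}. A \emph{parametric timed automaton} is defined like a game in which everything belongs to \PONE, except that transitions carry letters instead of colours. A \emph{run} is a sequence of moves from the initial state that is infinite or cannot be extended. There is no run if the initial state violates its invariant.

For a set $F$ of locations, the properties EF and AF say that some run, respectively every run, visits $F$. The latter is called \emph{unavoidability}. The properties EG and AG say that some run, respectively every run, stays in $F$.

\begin{corollary}
\label{cor:ctl}
For automata with one parametric clock and each of the properties EF, AF, EG and AG, the valuations that satisfy the property form an effectively semilinear set. Its emptiness and universality can be decided in exponential space.
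\end{corollary}
\begin{proof}
AG and AF are the negations of EF and EG for the complement of $F$. By \cref{thm:main} and duality, it suffices to express EF and EG by 1-PTGs of polynomial size. For EF, give every transition colour $1$ and add an unguarded loop of colour $2$ to every location in $F$.

For EG we may assume $\ell_0\in F$. \PONE keeps the transitions between locations in $F$, with colour $0$. They also reset a new clock $z$. From $\ell\in F$ she may claim that the run has ended, by a transition with guard $z=0$ to a copy of $\ell$ owned by \PTWO. There he has copies of all transitions that leave $\ell$ in the automaton. They lead to further copies of their destinations, which belong to \PONE and have no outgoing transitions. All copies keep their invariants. The claim wins exactly if no move is possible, so \PONE wins exactly if some run stays in $F$.
\qed
\end{proof}

The \emph{untimed language} under $\nu$ is the set of finite and infinite words that label runs. The \emph{trace} of a run records its locations as well as its letters. Given an automaton and a valuation $\nu$, the \emph{language preservation} problem asks whether some $\nu'\ne\nu$ gives the same untimed language, and the \emph{trace preservation} problem asks the same for the set of traces. Andr\'e, Lime, and Markey \cite{ALM20} prove both undecidable in general, and decidable for automata that have only one clock altogether. We show that decidability does not extend to one \emph{parametric} clock. The proof uses that clock to detect errors in an encoded computation, in the manner of Meyer and Stockmeyer \cite{MS72}.

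\begin{theorem}
\label{thm:pres}
Language preservation and trace preservation are undecidable for automata with one parametric clock and one integer parameter. For language preservation, two clocks in total suffice.
\end{theorem}
\begin{proof}
Let $M$ be a deterministic Turing machine that starts on an empty one-way infinite tape, never moves off its left end, and repeats a halting configuration forever. It is undecidable whether $M$ visits only finitely many cells, since any machine can be made to visit a new cell for each step that it performs before halting.

For $p\ge1$, we write the computation of $M$ on $p$ cells as an infinite word $w_p=\#c_0\#c_1\#\cdots$, with positions numbered from $1$. Its first $p+2$ letters are $\#\,\iota\,\Box^{p-1}\#$, where $\iota$ is a blank cell scanned in the initial state. All other letters are given by
\begin{equation}
\label{eq:local}
w_p(j+p)=f\bigl(w_p(j-2),w_p(j-1),w_p(j)\bigr)\qquad\text{for }j\ge3.
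\end{equation}
Here $f$ is the local rule of $M$, which computes the next content of the middle cell. It maps a middle letter $\#$ to a special letter $!$ if the head is on the left neighbour and moves right, and to $\#$ otherwise. Its remaining values are arbitrary. Neither $f$ nor the alphabet $\Sigma$ depends on $p$, and $w_p$ contains $!$ exactly if $M$ visits more than $p$ cells.

Our automaton has clocks $x$ and $y$ and no invariants. Every transition requires $y=1$ and resets $y$, so the $j$th letter is read at time $j$. One non-initial location $\mathit{fin}$ has no outgoing transitions. Every other location can move, on every letter and without a further guard, to a sink that loops on all letters. The untimed language thus consists of $\Sigma^\omega$ and the finite words along which $\mathit{fin}$ can be reached. The automaton guesses one of four tests. If the test succeeds on the word $u\in\Sigma^+$, it may enter $\mathit{fin}$ with the last letter.
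\begin{enumerate}
\item $p=0$. This is checked by the guard $x>p$ on the first letter.
\item $u$ does not contain $!$.
\item $u$ differs from $w_p$ at one of the first $p+2$ positions. The first two letters are checked directly. For the others, reset $x$ on the second letter and look for a letter other than $\Box$ while $x<p$, or a letter other than $\#$ when $x=p$.
\item $u$ violates \eqref{eq:local}. Store three consecutive letters in the location, reset $x$ on the third, and check that the letter read at $x=p$ differs from their image under $f$.
\end{enumerate}
For $p=0$ the language is $\Sigma^+\cup\Sigma^\omega$. For $p\ge1$, the words missing from this set are exactly the prefixes of $w_p$ that contain $!$. So some $p\ge1$ gives the same language as $p=0$ if, and only if, $M$ visits only finitely many cells.

For trace preservation we move the locations into clocks. Add a clock $y_\ell$ for every location and a clock $z$ that is never reset. A transition from $\ell$ to $\ell'$ additionally requires $y_\ell=1$ and resets $y_{\ell'}$. If $\ell$ is not initial, it also requires $z>1$. At time $1$, these guards allow only transitions from the initial location. At time $j\ge2$ we have $y_\ell=1$ exactly if $\ell$ was entered at time $j-1$. We can therefore merge all locations into one without changing the untimed language. With a single location, two valuations have the same traces exactly if they have the same language, and $x$ is still the only parametric clock.
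\qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that timed parity games with one parametric clock admit exact synthesis of integer parameters. The existence of a winning valuation is \cc{EXPSPACE}-complete, and further quantifier blocks lead through the doubly exponential hierarchy one level at a time. Neither restriction on the model can be dropped, since a second parametric clock \cite{TW26} or non-integer parameters \cite{M00} make even reachability in automata undecidable.

The algorithm works because a certificate has the same size for all valuations, and can be verified by a finite-state computation along the timer. Equality of untimed languages has no such description, as \cref{thm:pres} shows.

Two questions remain. The lower bound in \cref{thm:alt} compares $x$ with sums of parameters, and we have not determined the complexity when $x$ may only be compared with single parameters and constants. We also do not claim that the \cc{EXPSPACE} bound for unavoidability is optimal, as our hardness proof needs both players.

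\end{document}
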